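\documentclass[letterpaper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Critical growth of a rough noise]{The critical growth of a rough multiplicative noise in the stochastic Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes equations in $\R^d$ ($d=2,3$) driven by a multiplicative noise of spatial regularity $-g$, $0<g<1$. Global solutions were known for bounded noise coefficients. We construct them for coefficients growing like $\|v\|_{L^2}^{1-g/2}$, with pathwise uniqueness for $d=2$. For every larger exponent, in both dimensions, the energy can explode in finite time. For $d=2$ this happens with a globally Lipschitz coefficient and a fluid initially at rest.
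\end{abstract}
\maketitle

\section{Introduction}
We consider a viscous incompressible fluid filling $\R^d$, $d=2,3$, stirred by a deterministic force and by a random force which depends on the velocity:
\begin{equation}\label{ns}
\begin{cases}
dv+[-\Delta v+(v\cdot\nabla)v+\nabla P]\,dt=G(v)\,dW+f\,dt,\\
\nabla\cdot v=0,\qquad v(0)=v_0 .
\end{cases}
\end{equation}
Here $P$ is the pressure, the viscosity is normalized to one, and $W$ is a cylindrical Wiener process on a Hilbert space $Y$. The initial velocity belongs to the space $H$ of divergence free fields of finite energy.

If $G(v)$ is Hilbert-Schmidt into $H$ and grows at most linearly, the It\^o formula for the energy leads to global martingale solutions, see \cite{FG,MR,BM}. Less is known if $G(v)$ is Hilbert-Schmidt only into $H^{-g}$ with $g>0$, so that energy may be injected at an infinite rate. Flandoli and G\c{a}tarek \cite{FG} treated $g<\frac12$ in bounded planar domains. Brze\'zniak and Ferrario \cite{BF1} reached every $g<1$, in $\R^2$ and $\R^3$, by adding an assumption in $H^{-g,4}$; see also \cite{BF2}. In these results $G$ is \emph{bounded}. The restriction is tied to the method: one subtracts the stochastic convolution, and the estimate of the remainder is exponential in its size. The later global results \cite{HR,HZ,HZZ} for still rougher forces concern additive noise on a torus, and the theory of non-trace-class multiplicative noise in \cite{AGV} is local in time.

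The purpose of this paper is to determine how fast $G$ may grow. Suppose that $0<g<1$ and
\begin{equation}\label{growth}
\|G(v)\|_{\gamma(Y;H^{-g})}+\|G(v)\|_{\gamma(Y;H^{-g,4})}\le C(1+\|v\|_H)^\theta .
\end{equation}
The case $\theta=0$ is that of \cite{BF1}. We show that the threshold is $\theta=1-\frac g2$.
\begin{itemize}
\item For $\theta\le1-\frac g2$, under the usual continuity assumption, there is a global martingale solution. Moreover the integrability exponent $4$ can be lowered to $\frac4{2-g}$ (Theorem \ref{th-ex}). For $d=2$ and $G$ Lipschitz on bounded subsets of $H$ there is a unique strong solution (Theorem \ref{th-un}).
\item For $\theta>1-\frac g2$ and $d=2$ there may be no global martingale solution, even under the global Lipschitz condition of \cite{BF1} (Theorem \ref{th-2}). In particular linear growth is not sufficient for any $g>0$.
\item For $\theta>1-\frac g2$ and $d=3$ the energy of the regular solution may explode, and then no global solution satisfies the energy inequality (Theorem \ref{th-3}). Here our coefficient is only locally Lipschitz, and we make no claim on weak solutions violating that inequality.
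\end{itemize}

For existence we replace the stochastic convolution by a sum of frequency blocks which are transported by the fluid and are switched off wherever their Reynolds number is not small. What remains of the noise has finite trace. Splitting according to size goes back to Calder\'on \cite{Ca}. Solution-dependent frequency thresholds appear in \cite{HR}, and \cite{HZ} treats a smooth part of the noise by It\^o calculus.

In the counterexamples a large vortex is accelerated by the Reynolds stress of small eddies. For $d=3$ we prescribe this stress by rank-one waves, as in convex integration \cite{DS}. Waves which grow and then decay also serve this purpose in the recent blow-up constructions for the deterministic forced equations, see \cite{LR}. We also use the classical stabilizing effect of a linear It\^o noise \cite{Kh}.

Section \ref{s2} fixes the setting. Existence is proved in Section \ref{s3} and uniqueness in Section \ref{s4}. Sections \ref{s5} and \ref{s6} contain the counterexamples. The frequency decomposition and a commutator estimate are in the Appendix.

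\section{Mathematical framework}\label{s2}
We fix $T>0$ and $g\in(0,1)$, and we set
\[
p=\frac4{2-g}\in(2,4).
\]
We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and $\lb\cdot,\cdot\rb$ for the $L^2$ duality. Let $J=(I-\Delta)^{1/2}$ and $H^{s,q}=J^{-s}L^q$. The divergence free fields of $H^{s,2}$ form the space $H^s$, and $H=H^0$. With $\Pi$ the Leray projector, we put $A=-\Delta$ and $B(u,v)=\Pi(u\cdot\nabla v)$. Recall that
\begin{equation}\label{basic}
\|B(u,v)\|_{H^{-1}}\le C\|u\|_4\|v\|_4,\qquad \|u\|_4\le C\|u\|_2^{1-d/4}\|\nabla u\|_2^{d/4}.
\end{equation}
The projection onto the frequencies $|\xi|\le n$ is denoted by $E_n$. We fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

Let $W=\sum_i\beta_ie_i$, where $\{e_i\}$ is an orthonormal basis of the separable space $Y$. For an operator $\Phi$ from $Y$ to vector fields we set
\[
|\Phi|=\Big(\sum_i|\Phi e_i|^2\Big)^{1/2},\qquad \|\Phi\|_q=\big\||\Phi|\big\|_q,\qquad [\Phi]_q=\|J^{-g}\Phi\|_q .
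\]
Then $[\cdot]_q$ is equivalent to the norm of the space $\gamma(Y;H^{-g,q})$ of $\gamma$-radonifying operators, see the Appendix of \cite{BF1}. We shall use the following assumptions on $G:H\to\gamma(Y;H^{-g})$.
\begin{enumerate}
\item[{\bf (G1)}] There is $K$ such that $[G(v)]_2^2+[G(v)]_p^p\le K(1+\|v\|_H^2)$ for all $v\in H$.
\item[{\bf (G2)}] If $v_n$ is bounded in $H$ and $v_n\to v$ in $L^2_{\rm loc}$, then $G(v_n)^*\psi\to G(v)^*\psi$ in $Y$ for every divergence free $\psi\in C_c^\infty$.
\item[{\bf (G3)}] $G:H\to\gamma(Y;H^{-g})$ is Lipschitz on bounded sets.
\end{enumerate}

\begin{remark}
i) By H\"older's inequality $[\Phi]_p\le[\Phi]_2^{1-g}[\Phi]_4^g$. Hence \eqref{growth} with $\theta\le1-\frac g2=\frac2p$ implies {\bf (G1)}. For $g=0$, {\bf (G1)} would be the classical linear growth condition.

ii) The preprint version of \cite{BF1} asks for continuity in the norm of $H$, but its compactness argument, like ours, gives strong convergence only locally in space. In \cite{BF2} the same authors require instead that $v\mapsto G(v)^*\psi$ be continuous for the local or for the weak topology. Either condition implies {\bf (G2)}.

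iii) Uniqueness is proved in \cite{BF1} for $G$ globally Lipschitz from $H^{-g}$ to $\gamma(Y;H^{-g})$, which is stronger than {\bf (G3)}.
\end{remark}

For $v_0\in H$ and $f\in L^2(0,T;H^{-1})$, the abstract form of \eqref{ns} is
\begin{equation}\label{sns}
dv+[Av+B(v,v)]\,dt=f\,dt+G(v)\,dW,\qquad v(0)=v_0.
\end{equation}

\begin{definition}
A martingale solution of \eqref{sns} consists of a stochastic basis, a $Y$-cylindrical Wiener process and a progressively measurable process $v$, with paths in $C([0,T];H_{\rm w})\cap L^{8/d}(0,T;L^4)$, which satisfies the integrated form of \eqref{sns} in $H^{-2}$. It is a strong solution if the basis and the Wiener process are given in advance.
\end{definition}

Here $H_{\rm w}$ is $H$ with its weak topology. The exponent $8/d$ is the one provided by the existence theorem of \cite{BF1}. Our estimates will be in the space
\[
\mathcal Z=L^\infty(0,T;H)\cap L^{\frac8d}(0,T;L^4)\cap L^{\frac4{1-g}}(0,T;H^{\frac{1-g}2}).
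\]

The letter $M$ stands for a continuous local martingale starting at $0$, which may change from line to line. We recall Lenglart's inequalities \cite[Ch.~IV, \S4]{RY}. Let $X$ and $I$ be nonnegative, continuous and adapted, with $I$ nondecreasing and $X\le I+M$. Then, for $0<\alpha<1$ and $a,b>0$,
\begin{equation}\label{leng}
\E\sup_{r\le t}X_r^\alpha\le C_\alpha\E I_t^\alpha,\qquad
\PP\Big(\sup_{r\le t}X_r> a\Big)\le\frac ba+\PP(I_t> b).
\end{equation}

\section{Existence of solutions}\label{s3}
We first truncate the equation in frequency. Then we prove an estimate independent of the truncation, and finally we pass to the limit.

\subsection{The approximating equation}
Let $S_n$ be the multiplier with symbol $\chi(4|\xi|/n)$, so that $[S_n\Phi]_q\le C[\Phi]_q$. Consider
\begin{equation}\label{app}
dv+[Av+EB(v,v)]\,dt=Ef\,dt+\Phi\,dW,\qquad v(0)=Ev_0,
\end{equation}
with
\begin{equation}\label{delay}
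E=E_n,\qquad \Phi(t)=S_nG\big(v((t-\tfrac1n)^+)\big).
\end{equation}
On the Hilbert space $E_nH$ the operators $A$ and $E_nB$ are bounded, and $\lb E_nB(v,v),v\rb=0$. Under {\bf (G2)} the map $G$ is Borel by Pettis' theorem. Under {\bf (G1)} it is bounded on bounded sets. Solving on successive intervals of length $\frac1n$, on each of which $\Phi$ is already known, we obtain a continuous adapted solution $v_n:[0,T]\to E_nH$.

\subsection{A priori estimates}\label{s32}
For later use we work in more generality. In this subsection $\Phi$ is any progressively measurable process, pathwise bounded in $\gamma(Y;H^{-g})$, with $E_{n/2}\Phi=\Phi$ for some $n$. The operator $E$ is $E_n$ or the identity, and $v$ is a continuous adapted $H^3$-valued solution of \eqref{app}, possibly only up to a stopping time. No constant will depend on $n$.

In the Appendix we construct frequencies $\frac12\le N_1\le N_2\le\dots$, boundedly many in each dyadic interval, and Fourier multipliers $P_k,Q_k,L_k$. The multiplier $P_0$ selects low frequencies. For $k\ge1$ the multipliers $P_k$ and $Q_k$ live at $|\xi|\simeq N_k$, and $Q_k$ is self-adjoint with divergence free range. They satisfy
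\begin{equation}\label{mult}
\sum_{k\ge0}P_k=I,\quad Q_kP_k=\Pi P_k,\quad N_k^2Q_kL_k=AQ_k,\quad \|L_k-I\|_{L^q\to L^q}\le\tfrac12
\end{equation}
for all $q\in[1,\infty]$. From now on sums run over $k\ge1$.

Put $h_k=N_k^{-2}P_k\Phi$ and $h_k^\flat=\chi(|h_k|^2)h_k$. Let $z_k$ solve the linear equation
\begin{equation}\label{zk}
dz_k+[v\cdot\nabla z_k+N_k^2L_kz_k]\,dt=N_kh_k^\flat\,dW,\qquad z_k(0)=0.
\end{equation}
The stochastic integral is smooth in space. After subtracting it, \eqref{zk} becomes a pathwise transport equation with a bounded perturbation. Thus $z_k$ is adapted and continuous in $H^3$, and \eqref{zk} holds in the algebra $H^2$. This justifies the It\^o formulae below. Only finitely many $z_k$ are nonzero.

We define a local frequency $\Lambda=\Lambda(t,x)\ge0$ by
\[
\Lambda^4=\sum_kN_k^4\big(|z_k|^p+|L_kz_k|^p+|h_k|^p\big).
\]

\begin{lemma}\label{lem-z}
If $q=m=p$, or if $q=2$ and $m\ge2$, then
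\begin{equation}\label{zq}
d\|z_k\|_q^m+\tfrac12N_k^2\|z_k\|_q^m\,dt\le CN_k^2\|h_k\|_q^m\,dt+dM.
\end{equation}
Moreover $\Theta=\sum_kN_k^2\|z_k\|_p^p$ satisfies, for some $c>0$,
\begin{equation}\label{Theta}
d\Theta+c\|\Lambda\|_4^4\,dt\le C[\Phi]_p^p\,dt+dM .
\end{equation}
\end{lemma}

\begin{proof}
In the It\^o formula for $\|z_k\|_q^m$ the transport term vanishes. By \eqref{mult} the damping contributes at most $-\frac m2N_k^2\|z_k\|_q^m$. The second order term is at most $CN_k^2\|z_k\|_q^{m-2}\|h_k\|_q^2$. Young's inequality gives \eqref{zq}.

Now take $q=m=p$, multiply by $N_k^2$ and sum. Since $4-2p=-gp$, inequality \eqref{LP2} yields $\sum_kN_k^4\|h_k\|_p^p\le C[\Phi]_p^p$, and \eqref{Theta} follows.
\end{proof}

Let $\eps\in(0,\frac12)$ be a small number, to be fixed in Lemma \ref{lem-u}; the constants $C$ may depend on it. We split $v=u+w$, where
\[
\Sigma_k=\sum_{l\ge k}|z_l|^2,\qquad \chi_k=\chi(\Sigma_k/\eps^2),\qquad y_k=\chi_kz_k,\qquad w=\sum_kN_kQ_ky_k .
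\]

\begin{lemma}\label{lem-w}
Pointwise in $(t,x)$ we have
\begin{equation}\label{point}
\sum_k|y_k|^2\le2\eps^2,\qquad \sum_kN_k^2|y_k|^2\le C\Lambda^2 ,
\end{equation}
and consequently $\|w\|_4\le C\|\Lambda\|_4$. Moreover
\begin{equation}\label{eq-w}
dw+\Big[Aw+\sum_kN_kQ_k(v\cdot\nabla y_k-r_k)\Big]dt=\Big[(I-P_0)\Phi+\sum_kN_kQ_k\rho_k\Big]dW,
\end{equation}
with remainders satisfying
\begin{equation}\label{rem}
\sum_k\big(\|r_k\|_2^2+N_k^2\|\rho_k\|_2^2\big)\le C\|\Lambda\|_4^4 .
\end{equation}
\end{lemma}

\begin{proof}
By definition, $|z_k|$, $|L_kz_k|$ and $|h_k|$ are at most $\lambda_k:=(\Lambda/N_k)^{2-g}$. In particular $\Sigma_k\le C\lambda_k^2$. So there is $C_*$ such that $\chi_k=1$ and $h_k^\flat=h_k$ wherever $N_k>C_*\Lambda$. Since $0<g<1$, summing geometric series gives
\begin{equation}\label{geom}
\sum_{N_k\le C_*\Lambda}N_k^4\lambda_k^2\le C\Lambda^4,\qquad
\sum_kN_k^2\lambda_k\min(1,\lambda_k)\le C\Lambda^2 .
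\end{equation}
Let $\mathbf 1_k$ be the indicator of $\{\Sigma_k\le2\eps^2\}$. The monotonicity of $\Sigma_k$ in $k$ and \eqref{geom} imply
\begin{equation}\label{point2}
\sum_k\mathbf 1_k|z_k|^2\le2\eps^2,\qquad \sum_kN_k^2\big(\mathbf 1_k|z_k|^2+|h_k^\flat|^2\big)\le C\Lambda^2 .
\end{equation}
This proves \eqref{point}. The bound on $w$ follows from \eqref{LP1}.

Write $\mathsf D=d+v\cdot\nabla\,dt$. Then
\[
\mathsf D\Sigma_k=\sum_{l\ge k}N_l^2\big(|h_l^\flat|^2-2z_l\cdot L_lz_l\big)dt+2\sum_{l\ge k}N_l\,z_l\cdot h_l^\flat\,dW .
\]
Where $\mathbf 1_k=1$ we have $|z_l|\le\min(1,\lambda_l)$ for all $l\ge k$. There the drift is bounded by $C\Lambda^2$, by \eqref{geom}, and the diffusion coefficient is bounded by $C\Lambda$, by Cauchy-Schwarz and \eqref{point2}. Hence
\[
\mathsf D\chi_k=b_k\,dt+c_k\,dW,\qquad |b_k|\le C\Lambda^2\mathbf 1_k,\qquad |c_k|\le C\Lambda\mathbf 1_k .
\]
The product rule gives $\mathsf Dy_k=(-N_k^2L_ky_k+r_k)dt+(N_kh_k+\rho_k)dW$, with
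\begin{align*}
r_k&=N_k^2(1-\chi_k)L_kz_k-N_k^2L_k[(1-\chi_k)z_k]+b_kz_k+N_k\sum_i(c_ke_i)(h_k^\flat e_i),\\
\rho_k&=N_k(\chi_kh_k^\flat-h_k)+z_kc_k .
\end{align*}
The functions $1-\chi_k$ and $\chi_kh_k^\flat-h_k$ vanish where $N_k>C_*\Lambda$. So the first two terms of $r_k$ and the first term of $\rho_k$ satisfy \eqref{rem}, by the first sum in \eqref{geom} and the boundedness of $L_k$ on $L^2$. The other terms satisfy it by \eqref{point2}. Applying $N_kQ_k$, summing and using \eqref{mult}, we obtain \eqref{eq-w}.
\end{proof}

The point of the next lemma is that $\|u\|_H^2$ is not multiplied by any norm of the noise.

\begin{lemma}\label{lem-u}
There are $\eps$, $C_1$ and $C$, depending only on $d$ and $g$, such that
\[
\mathcal E_t=\|u(t)\|_H^2+C_1\Theta(t)+\int_0^t\big(\|\nabla u\|_2^2+\|\Lambda\|_4^4\big)dr
\]
satisfies
\[
d\mathcal E\le C\big([\Phi]_2^2+[\Phi]_p^p+\|f\|_{H^{-1}}^2+\|u\|_H^2\big)dt+dM .
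\]
\end{lemma}

\begin{proof}
The spectrum of $w$ lies in $\{|\xi|\le n\}$, so $Eu=u$. Subtracting \eqref{eq-w} from \eqref{app}, we get
\begin{multline*}
d\|u\|_H^2+2\|\nabla u\|_2^2dt=2\Big[\mathcal T+\lb f,u\rb-\sum_kN_k\lb r_k,Q_ku\rb\Big]dt\\
+\Big\|P_0\Phi-\sum_kN_kQ_k\rho_k\Big\|_2^2dt+dM,
\end{multline*}
where $\mathcal T=-\lb v\cdot\nabla v,u\rb+\sum_kN_k\lb v\cdot\nabla y_k,Q_ku\rb$. By \eqref{rem} and Plancherel's theorem, the sum containing $r_k$ is bounded by $C\|\Lambda\|_4^2\|\nabla u\|_2$, and the It\^o correction by $C([\Phi]_2^2+\|\Lambda\|_4^4)$.

Set $\mathcal C_k(u)=Q_k(u\cdot\nabla u)-u\cdot\nabla Q_ku$. Since $-\lb v\cdot\nabla v,u\rb=\lb v\cdot\nabla u,w\rb$, we have
\begin{align*}
\mathcal T&=\sum_kN_k\lb y_k,Q_k(v\cdot\nabla u)-v\cdot\nabla Q_ku\rb\\
&=\sum_kN_k\lb y_k,\mathcal C_k(u)\rb+\lb w\cdot\nabla u,w\rb-\sum_kN_k\lb y_k,w\cdot\nabla Q_ku\rb .
\end{align*}
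We estimate the first term by the first bound in \eqref{point} and Lemma \ref{lem-comm}. For the other two we use the second bound and H\"older's inequality. This gives
\[
|\mathcal T|\le C_0\eps\|\nabla u\|_2^2+C\|\Lambda\|_4^2\|\nabla u\|_2,
\]
where $C_0$ does not depend on $\eps$. We fix $\eps$ with $C_0\eps\le\frac14$, apply Young's inequality, and add a large multiple of \eqref{Theta}.
\end{proof}

\begin{proposition}\label{prop}
Suppose that $[\Phi(t)]_2^2+[\Phi(t)]_p^p\le K\big(1+\sup_{r\le t}\|v(r)\|_H^2\big)$ for all $t$. Then $\E\|v\|_{\mathcal Z}\le C$, where $C$ depends only on $d$, $g$, $K$, $T$, $\|v_0\|_H$ and $\|f\|_{L^2(0,T;H^{-1})}$.
\end{proposition}

\begin{proof}
Let $s=\frac{1-g}2$, fix $m>4/s$, and put $\Xi=\sum_k\big(N_k^{1+3s/2}\|z_k\|_2\big)^m$. Then
\[
\|w\|_{H^s}\le C\sum_kN_k^{1+s}\|z_k\|_2\le C\,\Xi^{1/m}.
\]
We have $\|h_k\|_2\le CN_k^{-1-2s}[\Phi]_2$ and $\sum_kN_k^{2-ms/2}<\infty$. Hence \eqref{zq} gives $d\Xi\le C[\Phi]_2^m\,dt+dM$.

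Set $X_t=1+\sup_{r\le t}(\mathcal E_r^{1/2}+\Xi_r^{1/m})$. By stopping we may assume that $X$ is bounded. The hypothesis gives $[\Phi]_2^2+[\Phi]_p^p\le CX^2$. We apply \eqref{leng} to $\mathcal E$ with exponent $\frac12$ and to $\Xi$ with exponent $\frac1m$. Since $\int_0^tX^m\le X_t^{m-1}\int_0^tX$, we find
\[
\E X_t\le C+C\,\E\Big(\int_0^tX_r^m\,dr\Big)^{1/m}\le C+\frac12\E X_t+C\int_0^t\E X_r\,dr .
\]
Gronwall's lemma yields $\E X_T\le C$.

Finally, $CX_T$ dominates the norm of $u$ in $L^\infty(0,T;H)\cap L^2(0,T;H^1)$ and that of $w$ in $L^\infty(0,T;H^s)\cap L^4(0,T;L^4)$. Both spaces embed in $\mathcal Z$, by \eqref{basic} and interpolation.
\end{proof}

\subsection{Tightness and convergence}

\begin{theorem}\label{th-ex}
Let $d=2,3$, $v_0\in H$ and $f\in L^2(0,T;H^{-1})$. Under {\bf (G1)} and {\bf (G2)}, equation \eqref{sns} has a martingale solution with $\E\|v\|_{\mathcal Z}<\infty$. If $d=2$, its paths belong to $C([0,T];H)$.
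\end{theorem}

\begin{proof}
By Proposition \ref{prop}, the solutions of \eqref{app}-\eqref{delay} satisfy $\sup_n\E\|v_n\|_{\mathcal Z}<\infty$. By \eqref{basic} their drifts are bounded in probability in $L^{4/3}(0,T;H^{-2})$. Their stochastic integrals are bounded in probability in $C^{1/4}([0,T];H^{-1})$: stop when $\|v_n\|_H$ reaches a given level, and use {\bf (G1)} and Kolmogorov's criterion. So $v_n$ is bounded in probability in $\mathcal Z\cap C^{1/4}([0,T];H^{-2})$. By the theorems of Rellich and Ascoli and by interpolation, its laws are tight in the Polish space
\[
\mathcal X=C([0,T];H^{-2}_{\rm loc})\cap L^2(0,T;L^2_{\rm loc}).
\]

We apply Skorokhod's theorem to a subsequence of $(v_n,\|v_n\|_{\mathcal Z},W)$ and keep the same notation. Then $v_n$ solves \eqref{app}-\eqref{delay} with a Wiener process $W_n$. Almost surely, the coordinates of $W_n$ converge uniformly to those of $W$, $v_n\to v$ in $\mathcal X$, and $\sup_n\|v_n\|_{\mathcal Z}<\infty$. By lower semicontinuity $\E\|v\|_{\mathcal Z}<\infty$, and so $v\in C([0,T];H_{\rm w})$. Independence of the increments from the past is preserved in the limit. Thus $W$ is a Wiener process for the filtration generated by $(v,W)$.

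Let $\psi\in C_c^\infty$ be divergence free. The deterministic terms of the equation tested with $\psi$ converge; for the nonlinear one, note that $\nabla E_n\psi\to\nabla\psi$ uniformly. The delayed processes $v_n((\cdot-\frac1n)^+)$ also converge to $v$ in $L^2(0,T;L^2_{\rm loc})$. Hence {\bf (G1)}, {\bf (G2)} and dominated convergence give
\[
G\big(v_n((\cdot-\tfrac1n)^+)\big)^*S_n\psi\to G(v)^*\psi\quad\text{in }L^2(0,T;Y),\ \text{a.s.}
\]
By \cite[Lemma 2.1]{DGT}, this and the convergence of $W_n$ imply that the stochastic integrals converge in probability in $L^2(0,T)$. So $v$ solves \eqref{sns}.

Let $d=2$. As $G(v)$ is pathwise bounded in $\gamma(Y;H^{-g})$ and $g<1$, the process $z(t)=\int_0^te^{-(t-r)A}G(v)\,dW$ is continuous in $H$ (localize \cite[Lemma 3.3]{BF1}). The difference $v-z$ solves the Stokes equation with force $f-B(v,v)\in L^2(0,T;H^{-1})$, so it is continuous in $H$ as well.
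\end{proof}

\section{Pathwise uniqueness for $d=2$}\label{s4}
We follow the $H^{-g}$ argument of \cite{BF1}, which uses the weight of Schmalfuss \cite{S}. We formulate it as a stability property, which will also be needed in Section \ref{s5}.

\begin{lemma}\label{lem-st}
Let $d=2$ and $a\in[g,1)$. Let $G_n$ satisfy {\bf (G3)} uniformly in $n$. For $i=1,2$ let $v_n^i$ be adapted, weakly continuous in $H$, bounded in probability in $L^\infty(0,T;H)\cap L^4(0,T;L^4)$, and such that
\[
dv_n^i+[Av_n^i+B(v_n^i,v_n^i)]\,dt=(f+F_n^i)\,dt+(G_n(v_n^i)+\Gamma_n^i)\,dW .
\]
Assume that, in probability, $v_n^1(0)-v_n^2(0)\to0$ in $H^{-a}$, $F_n^i\to0$ in $L^2(0,T;H^{-1-a})$ and $\Gamma_n^i\to0$ in $L^2(0,T;\gamma(Y;H^{-a}))$. Then $v_n^1-v_n^2\to0$ in probability in $C([0,T];H^{-a})\cap L^2(0,T;H^{1-a})$.
\end{lemma}

\begin{proof}
We drop $n$ and stop when one of the norms of $v^1,v^2$ in the statement exceeds $R$. By the linear theory $V=v^1-v^2$ has paths in $C([0,T];H^{-a})\cap L^2(0,T;H^{1-a})$, and the It\^o formula applies to $\|V\|_{H^{-a}}^2$.

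Put $q=\frac4{1+a}$. We have $L^{q/2}\subset H^{-a,2}$, $H^{\frac{1-a}2}\subset L^q$ and $\|v\|_q\le\|v\|_2^a\|v\|_4^{1-a}$. By interpolation,
\[
\|B(V,v^1)+B(v^2,V)\|_{H^{-1-a}}\le C_R\|V\|_{H^{-a}}^{\frac{1-a}2}\|V\|_{H^{1-a}}^{\frac{1+a}2}\sum_i\|v^i\|_4^{1-a}.
\]
Also $[G(v^1)-G(v^2)]_2\le C_R\|V\|_{H^{-a}}^{1-a}\|V\|_{H^{1-a}}^a$. By Young's inequality,
\begin{multline*}
d\|V\|_{H^{-a}}^2+\|V\|_{H^{1-a}}^2dt\le\phi\|V\|_{H^{-a}}^2dt\\
+C\sum_i\big(\|F^i\|_{H^{-1-a}}^2+\|\Gamma^i\|_{\gamma(Y;H^{-a})}^2\big)dt+dM,
\end{multline*}
with $\phi=C_R(1+\sum_i\|v^i\|_4^4)$. The integral of $\phi$ is bounded in terms of $R$. We multiply by $\exp(-\int_0^t\phi)$ and use the second inequality in \eqref{leng}. Then we let $n\to\infty$, and finally $R\to\infty$.
\end{proof}

\begin{theorem}\label{th-un}
Let $d=2$, $v_0\in H$ and $f\in L^2(0,T;H^{-1})$. Under {\bf (G3)} pathwise uniqueness holds for \eqref{sns}, also up to stopping times. Under {\bf (G1)} and {\bf (G3)} there is a unique strong solution. It is continuous in $H$ and obeys the bound of Proposition \ref{prop}.
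\end{theorem}

\begin{proof}
Uniqueness is the case of constant sequences and zero errors in the preceding proof. For existence, solve \eqref{app} with $E=E_n$ and $\Phi=S_nG(v)$. The coefficients are locally Lipschitz on $E_nH$, and by Proposition \ref{prop} the solutions $v_n$ are global and bounded in $L^1(\Omega;\mathcal Z)$.

Fix $a\in(g,1)$. The errors $(I-E_n)(B(v_n,v_n)-f)$ and $(S_n-I)G(v_n)$ are of order $n^{-a}$ and $n^{g-a}$ in the norms of Lemma \ref{lem-st}. Applying the lemma to arbitrary pairs of subsequences, we see that $v_n$ is Cauchy in probability in $C([0,T];H^{-a})\cap L^2(0,T;H)$. By {\bf (G3)} the limit solves \eqref{sns}. Its regularity follows as in Theorem \ref{th-ex}.
\end{proof}

\section{Explosion for $d=2$}\label{s5}
We first show that an additive noise of size $N^{2-g}$, in the norms of \eqref{growth}, can create a vortex of amplitude almost $N^2$. Then we let each vortex switch on the noise which creates the next one. In this section $f=0$.

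\subsection{A single vortex}
We use polar coordinates $(r,\vartheta)$, with frame $e_r,e_\vartheta$. Let $U=c\,e^{-r^2/4}x^\perp$, with $c>0$ such that $\|U\|_H=1$. Then $e^{-tA}U=\Omega_t(r)x^\perp$, where $\Omega_t$ is a Gaussian, so that $\Omega_t'<0$.

Fix a real $b\in C_c^\infty(1,2)$, $b\ne0$, and a real radial $\psi\in C_c^\infty(\{\frac14<|\xi|<4\})$ equal to $1$ on $\{\frac12\le|\xi|\le2\}$. Let $0<\alpha\le\frac12$. For a large integer $N$ put $\mu=N^{-\alpha}$ and define $\Phi_N:\R^2\to H$ by
\[
\Phi_Ne_1+i\,\Phi_Ne_2=\mu N\,\psi(D/N)\nabla^\perp\big(b(r)e^{iN(r+\vartheta)}\big).
\]
Then $\|\Phi_N\|_q\le C\mu N^2$ and $[\Phi_N]_q\le C\mu N^{2-g}$ for $2\le q\le4$.

\begin{lemma}\label{lem-vor}
There is a continuous function $\kappa:[0,T]\to(0,\infty)$ with the following property. Let $\sigma$ be progressively measurable with values in $[0,1]$, and let $v$ solve
\[
dv+[Av+B(v,v)]\,dt=\sigma\Phi_N\,dW,\qquad v(0)=0.
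\]
Then, with $C$ independent of $N$, $\sigma$ and $t\in[0,T]$,
\begin{equation}\label{vor}
\E\Big|\lb v(t),U\rb-\mu^2N^2\int_0^t\kappa(t-s)\sigma(s)^2ds\Big|\le C\mu^{1+p/2}N^2 .
\end{equation}
\end{lemma}

\begin{proof}
By the two-dimensional theory, $v$ is smooth in space and invariant under the rotation by $2\pi/N$. We split $v=u+w$ as in Section \ref{s32}. Boundedly many $k$ occur, all with $N_k\simeq N$, and $E_{N/8}w=0$. The energy identity for $v$, inequality \eqref{zq} and Lemma \ref{lem-u} give
\begin{equation}\label{sizes}
\begin{gathered}
\E\int_0^T\|v\|_{H^1}^2\le C\mu^2N^4,\qquad \sup_t\E\|w(t)\|_2^2\le C\mu^2N^2,\\
\E\int_0^T\big(\|\nabla u\|_2^2+\|\Lambda\|_4^4\big)\le C(\mu^2N^{4-2g}+\mu^pN^4)\le C\mu^pN^4 .
\end{gathered}
\end{equation}
Call a random variable negligible if its mean absolute value is at most $C\mu^{1+p/2}N^2$.

The symmetric gradient of $e^{-(t-s)A}U$ is the Schwartz function
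\[
F_s=\tfrac12r\,\Omega_{t-s}'(r)\,(e_r\otimes e_\vartheta+e_\vartheta\otimes e_r).
\]
Put $\mathcal Q_s(y,z)=\int y\otimes z:F_s\,dx$. The noise is orthogonal to rotation invariant fields, so
\[
\lb v(t),U\rb=\int_0^t\mathcal Q_s(v,v)\,ds .
\]

We first replace $v$ by $w$. Let $\bar v$ be the average over all rotations of $E_{N/8}v=E_{N/8}u$. Rotation invariant divergence free fields are parallel to $e_\vartheta$. Hence, averaging over rotations, $\mathcal Q_s(y,\bar v)=0$ for every $y\in H$. Therefore $\mathcal Q_s(v,v)=\mathcal Q_s(w+u',w+u')$, where
\[
u'=(I-E_{N/8})u+(E_{N/8}u-\bar v).
\]
By the $N$-fold symmetry, the Cartesian components of the last bracket contain only angular modes of order at least $N-1$. Plancherel's theorem, in $\R^2$ and on circles, gives $\|(1+r)^{-1}u'\|_2\le CN^{-1}\|\nabla u\|_2$. By \eqref{sizes}, $\int_0^t[\mathcal Q_s(v,v)-\mathcal Q_s(w,w)]\,ds$ is negligible.

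Next we apply the It\^o formula to $\mathcal Q_s(w,A^{-1}w)$ on $[0,t]$, using \eqref{eq-w}. The terms are the following.
\begin{itemize}
\item Viscosity gives $-2\mathcal Q_s(w,w)+O(N^{-1}\|w\|_2^2)$, after integrating by parts. The term with $\partial_sF_s$ and the value at $s=t$ are $O(N^{-2}\|w\|_2^2)$.
\item For $Q=Q_k$ and for $Q=N^2A^{-1}Q_k$, the kernel formula \eqref{kernel} gives the commutator bound of DiPerna and Lions \cite{DL},
\[
\|Q(v\cdot\nabla y)-v\cdot\nabla Qy\|_{4/3}\le C\|\nabla v\|_2\|y\|_4 .
\]
After commuting, $v\cdot\nabla$ acts on $w\otimes A^{-1}w$ and can be moved onto $F_s$. Since $N\|y_k\|_4\le C\|\Lambda\|_4$, transport contributes $O(N^{-2}\|v\|_{H^1}\|\Lambda\|_4^2)$.
\item By \eqref{rem}, the remainders $r_k$ contribute $O(N^{-1}\|w\|_2\|\Lambda\|_4^2)$.
\item Again by \eqref{rem}, the It\^o correction equals
\[
\sigma^2\sum_i\mathcal Q_s(\Phi_Ne_i,A^{-1}\Phi_Ne_i)+O\big(\mu\|\Lambda\|_4^2+N^{-2}\|\Lambda\|_4^4\big).
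\]
\item Since $\|w\|_\infty+N^2\|A^{-1}w\|_\infty\le CN$, the martingale has variance at most $CN^{-2}\,\E\int_0^T(\|\Phi_N\|_2^2+\|\Lambda\|_4^4)\le C\mu^2N^2$.
\end{itemize}
By \eqref{sizes} and $\alpha\le\frac12$, the martingale and all the $O$-terms give negligible contributions.

It remains to compute the main term. For $m\in C_c^\infty(\R^2)$, the operator $m(D/N)$ acts on a fixed smooth amplitude supported in $\{1<r<2\}$, times $e^{iN(r+\vartheta)}$, as multiplication by $m(e_r+r^{-1}e_\vartheta)$, up to $O(N^{-1})$ in $L^2$. As $\nabla^\perp(r+\vartheta)=e_\vartheta-r^{-1}e_r$, we obtain
\[
\frac12\sum_i\mathcal Q_s(\Phi_Ne_i,A^{-1}\Phi_Ne_i)=\mu^2N^2\big(\kappa(t-s)+O(N^{-1})\big),
\]
where $\kappa(t)=-\frac12\int b^2\,\Omega_t'\,(1+r^{-2})^{-1}dx>0$.
\end{proof}

\subsection{A chain of vortices}

\begin{theorem}\label{th-2}
Let $d=2$, $\theta>1-\frac g2$, $T>0$ and $\eps>0$. There is a coefficient $G$ which satisfies \eqref{growth} and {\bf (G2)}, is globally Lipschitz from $H^{-g}$ to $\gamma(Y;H^{-g})\cap\gamma(Y;H^{-g,4})$, and has the following property. For $v_0=0$ and $f=0$, the $H$-norm of the maximal local solution of \eqref{sns} becomes unbounded by time $T$ with probability at least $1-\eps$. In particular \eqref{sns} has no martingale solution on $[0,T]$.
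\end{theorem}

\begin{proof}
We may assume $\theta\le1$ and $\eps<1$. Choose $\alpha$ with $(2-2\alpha)\theta>2-g$. For a large integer $L$ and $j\ge1$ set
\[
N_j=L^j,\quad\mu_j=N_j^{-\alpha},\quad\tau_j=2^{-j}T,\quad t_j=\tau_1+\dots+\tau_j,\quad R_j=\tfrac18\mu_j^2N_j^2\tau_j\min\kappa .
\]
Let $U_j$ and $\Psi_j$ be the translates of $U$ and $\Phi_{N_j}$ by a point $x_j$, to be chosen. Let $Y$ be the orthogonal sum of countably many copies of $\R^2$, with $\Psi_j$ acting on the $j$-th one. Define
\[
G(v)=\sum_{j\ge1}\sigma_j(v)\Psi_j,\qquad\sigma_1=1,\qquad\sigma_{j+1}(v)=1-\chi\big(\lb v,U_j\rb/R_j\big).
\]
For large $L$ we have $1\le R_j\uparrow\infty$ and $[\Psi_{j+1}]_q\le C_L2^{-j}R_j^\theta$ for $2\le q\le4$. The function $\sigma_{j+1}$ vanishes when $\|v\|_H\le R_j$, and its Lipschitz constant on $H^{-g}$ is at most $C/R_j$. This gives \eqref{growth}, {\bf (G2)} and the Lipschitz property, uniformly in the points $x_j$.

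Let $v^j$ be the global solution for the bounded coefficient $G^j=\sum_{i\le j}\sigma_i\Psi_i$, with $v^0=0$. Consider the events
\[
\mathcal A_j=\Big\{\int_0^{t_j}\sigma_j(v^{j-1}(s))^2ds>\tau_j/2\Big\}.
\]
The event $\mathcal A_1$ is sure. Given $x_1,\dots,x_{j-1}$, we claim that $x_j$ can be chosen so that
\begin{equation}\label{chain}
\PP(\mathcal A_j\setminus\mathcal A_{j+1})\le C2^j\mu_j^{p/2-1},
\end{equation}
with $C$ independent of $j$ and $L$.

Let $\tilde v$ be the process of Lemma \ref{lem-vor} for $N=N_j$, $\sigma=\sigma_j(v^{j-1})$ and the $j$-th component of $W$. The sum $v^{j-1}+\tilde v(\cdot-x_j)$ solves the equation of $v^j$ up to two kinds of errors. The cross terms of $B$ tend to $0$ in $L^2(0,T;H^{-1})$ as $|x_j|\to\infty$, because both fields lie in $L^4(0,T;L^4)$. The errors in the $\sigma_i$, $i\le j$, tend to $0$ in $L^2(0,T)$, because $\lb\tilde v(\cdot-x_j),U_{i-1}\rb\to0$. Lemma \ref{lem-st} therefore applies. Since also $\lb v^{j-1},U_j\rb\to0$, we get
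\[
\lb v^j,U_j\rb\to\lb\tilde v,U\rb\quad\text{in probability in }L^1(0,T).
\]

Let $e(t)$ be the difference between $\lb v^j(t),U_j\rb$ and the main term in \eqref{vor}. On $\mathcal A_j$ that term is at least $4R_j$ for $t\ge t_j$. If moreover $\int_{t_j}^{t_{j+1}}|e|<R_j\tau_{j+1}$, then $\sigma_{j+1}(v^j)=1$ on more than half of $[t_j,t_{j+1}]$, so $\mathcal A_{j+1}$ occurs. For large $|x_j|$, Markov's inequality and \eqref{vor} now give \eqref{chain}.

As $p>2$, for large $L$ the right-hand sides of \eqref{chain} add up to less than $\eps$. So, for every $j$, $\|v^j\|_H$ exceeds $R_j$ before time $T$ with probability at least $1-\eps$. On the ball of radius $R_j$ we have $G=G^j$. By Theorem \ref{th-un}, the $v^j$ stopped on leaving these balls are consistent and define the maximal solution. Any martingale solution coincides with the maximal solution on its own stochastic basis, and the law of the latter does not depend on the basis. This proves the theorem.
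\end{proof}

\section{Explosion for $d=3$}\label{s6}
In three dimensions symmetry no longer keeps the vortex stable. We construct instead a very accurate approximate solution, and we use a second Brownian motion to keep $v$ close to it. Throughout, $\theta>1-\frac g2$, $f=0$ and $\rho(x)=(1+|x|^2)^{-2}$.

Gavrilov \cite{Ga} proved that there is a nonzero divergence free $U_0\in C_c^\infty(\R^3)$ with $B(U_0,U_0)=0$. Let $U$ be a multiple of $U_0(\cdot+x_0)-2U_0+U_0(\cdot-x_0)$, with $x_0$ so large that the supports are disjoint, and with $\|U\|_H=1$. Then $B(U,U)=0$. The symmetric matrix field $S_0=\Delta^{-1}(\nabla U+\nabla U^{\mathsf T})$ satisfies $\dv S_0=U$. It is a second difference of a field whose derivatives of order $k$ are $O(|x|^{-2-k})$. Hence $S_0$ and all its derivatives are $O(\rho)$.

\subsection{An approximate solution}

\begin{lemma}\label{lem-cy}
There is a summable sequence $\tau_n\ge n^{-2}$ with the following property. For all large $n$ there are a smooth function $\omega$ on $[0,\tau_n]$, vanishing near the endpoints, and a smooth map $V:[0,\tau_n]\times(\R/2\pi\mathbb Z)\to\bigcap_sH^s$, such that $V(0,\vartheta)=nU$, $V(\tau_n,\vartheta)=(n+1)U$, and
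\begin{gather}
\big\|\partial_tV+\tfrac12\omega^2\partial_\vartheta^2V+AV+B(V,V)\big\|_{H^3}\le n^{-17},\label{res}\\
\|V-nU\|_H\le \tfrac n4,\quad\|V\|_{H^4}\le n^5,\quad\|\omega\,\partial_\vartheta V\|_{H^{-g,q}}\le n^\theta\ \ (q=2,4).\label{Vb}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,1)$ with $(1+\alpha)(1-\frac g2)<\theta$, and put
\[
N=n^{\frac{1+\alpha}2},\quad h=N^{-1},\quad\eta=nN^{-2}=n^{-\alpha},\quad\ell=\log^2n,\quad\tau_n=40\ell N^{-2}.
\]
Note that $h\le\eta$, and that $e^{-\ell}$ is smaller than any power of $1/n$. We use the time $s=N^2t\in[0,40\ell]$.

\emph{The ansatz.} Let $b_1,\dots,b_9$ be the coordinate vectors of $\R^3$ and their normalized pairwise sums and differences. The matrices $b_l\otimes b_l$ span the symmetric matrices and add up to $3I$. So, for a large constant $K_0$,
\[
K_0\rho I-S_0=\sum_la_l^2\,b_l\otimes b_l,
\]
where $a_l\ge\rho^{1/2}$, and $a_l$ and all its derivatives are $O(\rho^{1/2})$.

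Choose unit vectors $\xi_l\perp b_l$. Let $\phi_l$ solve $\partial_s\phi_l+\eta U\cdot\nabla\phi_l=0$ with $\phi_l(0,x)=\xi_l\cdot x$, and put $D_l=\nabla\phi_l\,\partial_\vartheta+h\nabla$. With $s_l=4l\ell$ define
\[
\omega=N\sum_l\chi(|s-s_l|/\ell)\sqrt{2-2\tanh(s-s_l)} .
\]

We use two classes of families indexed by $n$. A \emph{mean profile} is a function of $(s,x)$ which, like each of its derivatives, is bounded by $C\ell^C\rho$. An \emph{$l$-profile} is a function of $(s,x,\vartheta)$ which is a trigonometric polynomial in $\vartheta$, of zero mean and bounded degree, and which, like each of its derivatives, is bounded by $C\ell^C\rho^{1/2}\sech(s-s_l)$. The constants may depend on the derivative but not on $n$. We write $O(\eta^j)$ for $\eta^j$ times a profile. Since $\phi_l$ involves the flow of $U$ only up to time $40\eta\ell$, we have $\nabla\phi_l-\xi_l=O(\eta)$. The operator $\Pi\dv$ preserves mean profiles, because the kernel of $\Pi\dv J^{-6}$ is $O(\rho)$ and $\rho*\rho\le C\rho$.

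The unknowns are vector $l$-profiles $Z_l\perp\xi_l$, scalar $l$-profiles $p_l$, and a symmetric mean profile $S$ with $S(0)=0$. We set
\begin{gather*}
\Psi_l=D_l\times\partial_\vartheta^{-1}(Z_l\times\xi_l)=Z_l+O(\eta),\qquad m=\Pi\dv S,\\
V=nU+m+N\sum_l\Psi_l(s,x,\vartheta+N\phi_l).
\end{gather*}
Since $D_l\cdot\Psi_l=0$, the field $V$ is divergence free and
\begin{equation}\label{null}
\Psi_l\cdot D_l\Psi_l=h\big[\Psi_l\cdot\nabla\Psi_l-(\partial_\vartheta^{-1}\dv\Psi_l)\,\partial_\vartheta\Psi_l\big].
\end{equation}
With a bar denoting the mean in $\vartheta$, the mean of \eqref{null} is $h\dv\overline{\Psi_l\otimes\Psi_l}$. Define
\begin{align*}
\mathcal R_l={}&\partial_s\Psi_l+(1-\tanh(s-s_l))\partial_\vartheta^2\Psi_l-D_l^2\Psi_l+D_lp_l+\eta(U\cdot\nabla\Psi_l+\Psi_l\cdot\nabla U)\\
&+h\,m\cdot D_l\Psi_l+h^2\Psi_l\cdot\nabla m+\Psi_l\cdot D_l\Psi_l-h\dv\overline{\Psi_l\otimes\Psi_l},\\
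\mathcal R_0={}&\partial_sS+\sum_l\overline{\Psi_l\otimes\Psi_l}+\eta(U\otimes m+m\otimes U-\nabla U-\nabla U^{\mathsf T})+h^2(m\otimes m-\Delta S),\\
\mathcal R_*={}&S(40\ell)-S_0+K_0\rho I .
\end{align*}
Substitution shows that the expression in \eqref{res} equals
\[
\Pi\Big[N^2\dv\mathcal R_0+N^3\sum_l\mathcal R_l(s,x,\vartheta+N\phi_l)\Big]
\]
up to products of different waves, and up to terms containing $\Psi_l$ at times $|s-s_l|\ge\ell$. Both are $O(n^Ce^{-\ell})$ in $H^3$.

\emph{Solving to any order.} By \eqref{null}, the triple $(\mathcal R_l,\mathcal R_0,\mathcal R_*)$ equals
\begin{equation}\label{lead}
\Big(\big(\partial_s-\tanh(s-s_l)\partial_\vartheta^2\big)Z_l+\xi_l\partial_\vartheta p_l,\quad\partial_sS+\sum_l\overline{Z_l\otimes Z_l},\quad\mathcal R_*\Big)
\end{equation}
plus $\eta$ times a sum of constant, linear and bilinear expressions in the unknowns, all of which preserve profiles. We start from
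\[
Z_l^0=a_lb_l\sech(s-s_l)\cos\vartheta,\qquad p_l^0=0,\qquad S^0=-\int_0^s\sum_l\overline{Z_l^0\otimes Z_l^0}.
\]
Since $\int_\R\sech^2=2$, the three residuals are then $O(\eta)$.

The linearization of \eqref{lead} at this point can be solved in profiles for any right-hand side made of profiles. Indeed, $p_l$ takes care of the component along $\xi_l$. For the other components, the $k$-th harmonic satisfies an equation $y'+k^2\tanh(s-s_l)y=F$ with $k\ne0$. Its solution
\[
y(s)=\int_{s_l}^s\Big(\frac{\cosh(r-s_l)}{\cosh(s-s_l)}\Big)^{k^2}F(r)\,dr
\]
keeps the weight $\sech(s-s_l)$, at the cost of a factor $C\ell$. Then $S$ is found by integration in $s$. We are still free to add $c_l(x)b_l\sech(s-s_l)\cos\vartheta$ to the correction of $Z_l$. This changes $S(40\ell)$ by $-\sum_l\iota_la_lc_l\,b_l\otimes b_l$, where $\iota_l=\int_0^{40\ell}\sech^2(s-s_l)\,ds\in[1,2]$. As $a_l\ge\rho^{1/2}$, we can thus solve the third equation as well.

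Suppose that the residuals are $O(\eta^j)$, $j\ge1$, and that the unknowns are within $O(\eta)$ of the starting point. Solving the linearized system gives a correction $O(\eta^j)$, after which the residuals are $O(\eta^{j+1})$.

After finitely many steps the expression in \eqref{res} is as small a power of $1/n$ as we wish. The same holds in $H^5$ for $V(0,\vartheta)-nU$, for $V(\tau_n,\vartheta)-(n+1)U$ and for their first two $\vartheta$-derivatives, because $\Pi\dv(S_0-K_0\rho I)=U$. We remove these endpoint errors by subtracting their affine interpolation in $t$, which preserves \eqref{res}.

Finally, $\|V-nU\|_{H^k}\le C\ell^CN^{k+1}$. Each wave is $h$ times the curl of a profile evaluated at $\vartheta+N\phi_l$. Interpolating between $L^q$ and $H^{-1,q}$, and using $\omega\le2N$, we get $\|\omega\,\partial_\vartheta V\|_{H^{-g,q}}\le C\ell^CN^{2-g}$. This proves \eqref{Vb}.
\end{proof}

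\subsection{The noise coefficient}
Let $G:H\to\gamma(Y;H^3)$ be Lipschitz on bounded sets and let $v_0\in H^3$. Since $B:H^3\times H^3\to H^2$ is bounded, the usual contraction argument gives a unique maximal solution which is continuous in $H^3$ and locally square integrable in $H^4$. It lasts as long as its $H^3$-norm stays bounded. We call it the \emph{regular solution}. A \emph{Leray solution} is a martingale solution with paths in $L^2(0,T;H^1)$ such that, almost surely and for all $t$,
\[
\|v(t)\|_H^2+2\int_0^t\|\nabla v\|_2^2\le\|v_0\|_H^2+\int_0^t\|G(v)\|_2^2+2\int_0^t\lb v,G(v)\,dW\rb .
\]

\begin{theorem}\label{th-3}
Let $d=3$, $\theta>1-\frac g2$, $T>0$, $\eps\in(0,1)$, $Y=\R^2$ and $f=0$. There are $v_0\in\bigcap_sH^s$, a time $T_*<T$ and a coefficient $G:H\to\gamma(Y;H^3)$, Lipschitz on bounded sets and satisfying \eqref{growth} and {\bf (G2)}, with the following property. With probability at least $1-\eps$, the regular solution exists on $[0,T_*)$ and $\|v(t)\|_H\to\infty$ as $t\uparrow T_*$. There is no Leray solution on $[0,T]$.
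\end{theorem}

\begin{proof}
\emph{Step 1: the reference motion.} Fix a large $j_0$ and concatenate the functions of Lemma \ref{lem-cy} for $n\ge2^{j_0}$. This defines $V$, $\omega$ and $\Gamma=\omega\,\partial_\vartheta V$ for $t\in[0,T_*)$, where $T_*\to0$ as $j_0\to\infty$. Let $R(t)$ increase linearly from $n$ to $n+1$ on the $n$-th interval, so that $R'\le R^2$. Define $T_j$ by $R(T_j)=2^j$.

If $d\vartheta_t=\omega\,d\beta_1$, then by \eqref{res} the process $V(t,\vartheta_t)$ almost solves the equation with noise $\Gamma\,d\beta_1$. But $G$ may depend only on $v$. We therefore store $t$ and $\vartheta_t$ in modes which hardly interact with the rest of the flow.

\emph{Step 2: the coefficient.} We use small numbers $\kappa_j\le2^{-j}$, $\eps_j\le\kappa_j$, $\delta_j\le\frac14$ and large numbers $K_j\ge8^{j+1}$, for $j\ge j_0$. The four sequences are chosen in this order, with $\eps_{j+1}\le\eps_j/2$ and $\delta_{j+1}\le\delta_j/2$. Let $\pi_j$ be the projection onto the frequencies in
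\[
\mathcal O_j=\{|\xi|^2\le\delta_j\}\cup\{||\xi|^2-1|\le\delta_j\},
\]
and let $\mathcal P_j=E_{K_j}-\pi_j$. As $v\otimes v\in L^1$, we have
\begin{equation}\label{weakint}
\|\pi_jB(v,v)\|_H\le C|\mathcal O_j|^{1/2}\|v\|_H^2 .
\end{equation}
By compactness we can take $\delta_j$ and $K_j$ so that
\begin{equation}\label{tails}
\|\pi_jV\|_{H^3}+\|(I-\mathcal P_j)\Gamma\|_{H^3}\le\eps_j\quad\text{for }t\le T_{j+4}\text{ and all }\vartheta .
\end{equation}

Choose unit vectors $\psi_j,\psi_j'\in H$ with spectra in $\{\delta_j/2<|\xi|^2<\delta_j\}$ and in $\{\delta_j/2<|\xi|^2-1<\delta_j\}$ respectively. Put $\hat\vartheta_j(v)=\lb v,\psi_{j+3}\rb/\eps_{j+3}$. Let $\hat t_j(v)$ be the point $t\in[0,T_{j+1}]$ for which $e^{-t}$ is nearest to $\lb v,\psi'_{j+3}\rb/\eps_{j+3}$.

Let $\zeta_j\ge0$ be Lipschitz functions supported in $[2^{j-2},2^j]$, whose sum is at most $1$ and equals $1$ on $[2^{j_0-1},\infty)$. In orthonormal coordinates of $H^3$ define $\mathcal N(x)_i=\chi(\sum_{k\le i}x_k^2)\,x_i$. This map is the identity on the unit ball and is bounded by $\sqrt2$. It is sequentially weakly continuous and Lipschitz on bounded sets.

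We set $v_0=2^{j_0}U+\sum_j\eps_j\psi_j'$ and $G(v)=\sum_j\zeta_j(\lb v,U\rb)G_j(v)$, where
\begin{align*}
G_j(v)e_1&=\mathcal P_j\Gamma(\hat t_j,\hat\vartheta_j)+\omega(\hat t_j)\sum_{i\ge j}\eps_i\psi_i,\\
G_j(v)e_2&=\mathcal P_j\mathcal N\big(8^j\mathcal P_j[v-V(\hat t_j,\hat\vartheta_j)]\big).
\end{align*}
Call $j$ active if $\zeta_j(\lb v,U\rb)\ne0$. This forces $\|v\|_H\ge2^{j-2}$, so the sum is finite on bounded sets. The Lipschitz property and {\bf (G2)} follow. By \eqref{Vb}, \eqref{tails} and $\omega\le2R$ we have $[G_j(v)]_2+[G_j(v)]_4\le C2^{j\theta}$, which gives \eqref{growth}.

\emph{Step 3: the stored values are accurate.} For the regular solution put
\[
\hat\omega=\sum_j\zeta_j\,\omega(\hat t_j),\qquad\vartheta_t=\int_0^t\hat\omega\,d\beta_1,\qquad y=v-V(t,\vartheta_t).
\]
Let $\tau$ be the first time at which $\|y\|_{H^3}\ge R^{-4}$, with $\tau=T_*$ if there is none. Before $\tau$ the solution exists, and $R/2<\lb v,U\rb\le\|v\|_H<2R$. So active indices satisfy $R/2<2^j<8R$.

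Let $t<T_{j+1}\wedge\tau$ and $i=j+3$. No index larger than $i$ has been active so far. Hence
\begin{align*}
d\lb v,\psi_i\rb&=-\lb Av+B(v,v),\psi_i\rb\,dt+\eps_i\,d\vartheta_t,\\
d\lb v,\psi_i'\rb&=-\lb Av+B(v,v),\psi_i'\rb\,dt .
\end{align*}
We have $\|A\psi_i\|_H\le\delta_i$ and $\|(A-I)\psi_i'\|_H\le\delta_i$. Together with \eqref{weakint}, this bounds $\lb v,\psi_i\rb-\eps_i\vartheta_t$ and $\lb v,\psi_i'\rb-\eps_ie^{-t}$ by a deterministic quantity which tends to $0$ with $\delta_i$. For small $\delta_i$ we thus have, almost surely,
\begin{equation}\label{read}
|\hat t_j-t|+|\hat\vartheta_j-\vartheta_t|\le\kappa_j\qquad\text{for }t<T_{j+1}\wedge\tau .
\end{equation}
If $\kappa_j$ is small and $j_0$ is large, it follows that before $\tau$ the map $\mathcal N$ acts as the identity in every active term.

Consequently, by \eqref{tails}, the diffusion coefficient of $\pi_jv$ before $T_{j+1}\wedge\tau$ is at most $C_j(\eps_j+\|\pi_jv\|_H)$, with $C_j$ independent of the four sequences. Also $\|\pi_jv_0\|_H\le3\eps_j$. The inequalities of Burkholder and Gronwall, with \eqref{weakint}, give
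\[
\E\sup_{t<T_{j+1}\wedge\tau}\|\pi_jv\|_H^2\le C_j(\eps_j^2+|\mathcal O_j|).
\]
We make this smaller than $2^{-j}\kappa_j^2$. Then, outside an event $\mathcal B$ of probability at most $2^{1-j_0}$,
\begin{equation}\label{small}
\|\pi_jv\|_H\le\kappa_j\qquad\text{for all }j\text{ and all }t<T_{j+1}\wedge\tau .
\end{equation}

\emph{Step 4: stability.} Put $\sigma=\sum_j\zeta_j8^j$ and $\mathcal M=\sigma^{-1}\sum_j\zeta_j8^jE_{K_j}$. Before $\tau$ we have $R^3/8\le\sigma\le512R^3$. At most two consecutive indices are active, so $K_j\ge\sigma$ for them. Hence $0\le\mathcal M\le I$ and $A\ge\sigma^2(I-\mathcal M)$. By the It\^o formula,
\begin{multline*}
dy+[Ay+B(V,y)+B(y,V)+B(y,y)]\,dt\\=r_0\,dt+r_1\,d\beta_1+(\sigma\mathcal My+r_2)\,d\beta_2 .
\end{multline*}
Here $r_0$ is $\frac12(\omega^2-\hat\omega^2)\partial_\vartheta^2V$ minus the expression in \eqref{res}, $r_1=G(v)e_1-\hat\omega\,\partial_\vartheta V$, and
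\[
r_2=\sum_j\zeta_j8^j\big(\mathcal P_j[V(t,\vartheta_t)-V(\hat t_j,\hat\vartheta_j)]-\pi_jy\big).
\]
By \eqref{tails}-\eqref{small}, we can choose the $\kappa_j$, in terms of $V$ and $\omega$ only, so that $\|y(0)\|_{H^3}\le R(0)^{-16}$ and $\|r_i\|_{H^3}<2R^{-16}$ before $\tau$. For $i=0,1$ this holds almost surely, and for $i=2$ it holds outside $\mathcal B$. Let $\tau'\le\tau$ be the first time at which the bound on $r_2$ fails, with $\tau'=\tau$ if it does not.

Set $X=\|y\|_{H^3}^2+R^{-32}$ and $a=(\mathcal My,y)_{H^3}/X\in[0,1]$. The standard $H^3$ energy estimate bounds the contribution of $B$ to $dX$ by $C(\|V\|_{H^4}+\|y\|_{H^3})X\le CR^5X$. So before $\tau'$ the drift of $X$ is at most
\[
\sigma^2(3a-2)X+2\sigma^2R^{-32}+CR^5X,
\]
and the density of its quadratic variation is at least $(4\sigma^2a^2-CR^3)X^2$. The constants do not depend on $j_0$. Using $R'\le R^2$, we find that the drift of $R^2X^{1/4}$ is at most
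\[
\tfrac14R^2X^{1/4}\Big[\sigma^2\big(3a-2-\tfrac32a^2\big)+CR^5\Big]+\tfrac12\sigma^2R^{-6}.
\]
Since $3a-2-\frac32a^2\le-\frac12$, the bracket is negative for large $j_0$, and the drift is bounded by a constant. If $\tau'=\tau<T_*$, then $R^2X^{1/4}$ has reached $1$. Optional stopping gives
\[
\PP(\tau<T_*)\le\PP(\mathcal B)+2R(0)^{-6}+CT_*,
\]
which is less than $\eps$ for large $j_0$. On $\{\tau=T_*\}$ we have $\|v\|_H\ge R/2\to\infty$.

\emph{Step 5: Leray solutions.} Let $\tilde v$ be one, and let $v$ be the regular solution on the same basis. The energy inequality for $\tilde v$ and the It\^o formulae for $\|v\|_H^2$ and $\lb\tilde v,v\rb$ give
\[
\|\tilde v(t)-v(t)\|_H^2\le\int_0^t\big(2\|\nabla v\|_\infty\|\tilde v-v\|_H^2+\|G(\tilde v)-G(v)\|_2^2\big)dr+M_t .
\]
By localization and Gronwall's lemma, $\tilde v=v$ as long as $v$ exists. This contradicts the boundedness of $\tilde v$ in $H$.
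\end{proof}

\begin{remark}
On bounded subsets of $H$ the coefficient just constructed has bounded spectrum, so its stopped regular solution falls within the setting of Section \ref{s32}. For such coefficients Proposition \ref{prop} excludes explosion of the energy when $\theta\le1-\frac g2$. The exponent in that proposition is therefore optimal for $d=3$ as well.
\end{remark}

\section{Appendix}
\subsection{The frequency decomposition}
Take a smooth radial partition of unity $1=\varphi_0(\xi)+\sum_{j\ge0}\varphi(2^{-j}\xi)$, with $\varphi$ supported in $\{\frac12\le|\xi|\le2\}$. Given $\delta\le\frac18$, split $\varphi$ into finitely many smooth real even pieces. Each piece is supported in a pair of balls with centres $\pm\xi_*$ in this annulus and radius $\delta|\xi_*|$. List the dilates of the pieces as $\varphi_1,\varphi_2,\dots$, with centres $\pm\xi_k$, so that $N_k=|\xi_k|$ is nondecreasing.

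Let $P_k$ have symbol $\varphi_k$, and let $Q_k$ and $L_k$ have symbols
\[
\Pi(\xi)\sum_\pm\chi\Big(\frac{|\xi\pm\xi_k|}{\delta N_k}\Big)\qquad\text{and}\qquad
1+\Big(\frac{|\xi|^2}{N_k^2}-1\Big)\sum_\pm\chi\Big(\frac{|\xi\pm\xi_k|}{2\delta N_k}\Big).
\]
The substitution $\xi=\mp\xi_k+\delta N_k\xi'$ shows that the kernel of $L_k-I$ has $L^1$-norm at most $C\delta$. We fix $\delta$ with $C\delta\le\frac12$. Then \eqref{mult} holds.

For $2\le q<\infty$ we have
\begin{gather}
\Big\|\sum_kQ_kf_k\Big\|_q\le C\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_q,\label{LP1}\\
\sum_kN_k^{-gq}\|P_k\Phi\|_q^q\le C[\Phi]_q^q .\label{LP2}
\end{gather}
The first is the Littlewood-Paley inequality for finitely many dyadic families. For the second, the map $\Phi\mapsto(N_k^{-g}J^gP_k\Phi)_k$ is bounded from $L^q$ to $\ell^q(L^q)$ for $q=2$, by Plancherel's theorem, and for $q=\infty$, since the kernels are bounded in $L^1$. One concludes by interpolation.

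\subsection{A commutator estimate}
Let $Q$ be a multiplier with Schwartz kernel $q$, let $v$ be divergence free, and write $\delta_yv(x)=v(x-y)-v(x)$. Then
\begin{equation}\label{kernel}
[Q(v\cdot\nabla z)-v\cdot\nabla Qz](x)=\sum_j\int\partial_jq(y)\,\delta_yv^j(x)\,z(x-y)\,dy .
\end{equation}
The next proof combines the double increment of \cite{CET} with an affine approximation in the manner of \cite{Do}.

\begin{lemma}\label{lem-comm}
For $u\in H^3$ and $\mathcal C_k(u)=Q_k(u\cdot\nabla u)-u\cdot\nabla Q_ku$,
\[
\Big\|\Big(\sum_kN_k^2|\mathcal C_k(u)|^2\Big)^{1/2}\Big\|_1\le C\|\nabla u\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $q_k$ be the kernel of $Q_k$. All its moments vanish. Since $\dv u=0$, we may replace $u(x-y)$ by $\delta_yu(x)$ in \eqref{kernel}. Put $a_k(x,y)=-y\cdot\nabla e^{\Delta/N_k^2}u(x)$. This is linear in $y$, so
\[
\mathcal C_k(u)=\sum_j\int\partial_jq_k(y)\big[\delta_yu^j\,\delta_yu-a_k^j\,a_k\big]dy .
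\]
With $d\mu_k=N_k|\nabla q_k(y)|\,dy$, the Cauchy-Schwarz inequality gives $N_k|\mathcal C_k(u)|\le C\,b_k\,m$, where
\[
b_k^2=\int|\delta_yu-a_k|^2d\mu_k,\qquad m^2=\sup_k\int\big(|\delta_yu|^2+|a_k|^2\big)d\mu_k .
\]
We have $\int|y|^j\,d\mu_k\le C_jN_k^{2-j}$ for $j\ge0$. Hence
\[
\int\big|e^{-iy\cdot\xi}-1+iy\cdot\xi\,e^{-|\xi|^2/N_k^2}\big|^2d\mu_k\le C\min\big(N_k^{-2}|\xi|^4,N_k^2\big).
\]
The sum over $k$ is at most $C|\xi|^2$, so $\sum_k\|b_k\|_2^2\le C\|\nabla u\|_2^2$.

Let $\mathsf M$ be the Hardy-Littlewood maximal operator and let $u^*=(\mathsf M|\nabla u|^{3/2})^{2/3}$. The value $u(x)$ differs from the mean of $u$ over $B(x,r)$ by at most $Cr\,\mathsf M|\nabla u|(x)$. Together with the Sobolev-Poincar\'e inequality for $W^{1,3/2}\subset L^2$, this gives
\[
r^{-d}\int_{|y|<r}|\delta_yu(x)|^2dy\le Cr^2u^*(x)^2 .
\]
Also $|a_k|\le C|y|u^*$. Summing over dyadic shells in $y$, we find $m\le Cu^*$. Since $\mathsf M$ is bounded on $L^{4/3}$, we have $\|m\|_2\le C\|\nabla u\|_2$. The Cauchy-Schwarz inequality in $x$ completes the proof.
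\end{proof}

\end{document}
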